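\documentclass[twocolumn,amsmath,amssymb,prl,nofootinbib]{revtex4}

\newcounter{sm}
\newcommand{\sml}[1]{\refstepcounter{sm}\vspace{.2cm}\emph{\arabic{sm}. #1}\vspace{.2cm}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Beat of a blurred current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A current carried by one resolved transition obeys the fluctuation relation if it is read after a fixed number of visible events. The argument breaks down when different transitions give the same signal. Here we prove that, on networks whose hidden transitions connect all states, every integer-valued current, however blurred, obeys the exact relation at the ticks of a clock that uses the visible signals only. Several currents with nonzero mean admit such a clock if and only if a convex body determined by their large deviations has a center of symmetry. The exact clock is calibrated on the system. For unit charges, a counter with step $L$ needs no calibration and has an error exponentially small in $L$.
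\end{abstract}

\maketitle

A photodetector clicks in the same way for every decay within its band. A bead attached to a molecular motor makes the same step whichever chemical pathway has paid for it. An electrometer counts the electrons leaving a quantum dot, but cannot tell which level they left. In all these experiments a current is well measured, yet the transitions that carry it are blurred: many of them produce one signal \cite{ertel}.

A basic test of what survives this loss is the fluctuation relation
\begin{align}
\log\frac{p(c)}{p(-c)}=f\cdot c. \label{eq:FR}
\end{align}
At clock time it holds for a complete set of currents \cite{lebowitz,andrieux} and generally fails for a partial one \cite{barato,polettini}. Harunari, Garilli and Polettini \cite{beat} recovered it for the current on a single edge, by starting from a preferred distribution and stopping after a fixed number of visible transitions. Their proof needs each signal to reveal the state of the system. For several resolved edges, the relation was later obtained at the price of recording additional ``mixed'' currents \cite{few}. For arbitrary currents, Raghu and Neri found an effective affinity and a martingale that fix the exponential rate of backward excursions \cite{raghu1}, and a large-deviation symmetry between the process and a conjugate one \cite{raghu2}. None of these results gives Eq.\,(\ref{eq:FR}) for a general blurred current.

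Our main result is that every such current has a beat. There is a stopping rule, based on the signals alone, at whose successive ticks Eq.\,(\ref{eq:FR}) holds exactly. It holds in the steady state, with no boundary term, additional observable or auxiliary dynamics. For several currents with nonzero mean we give a necessary and sufficient condition for a common beat to exist.

Our second result is a rule that needs no knowledge of the system, with an explicit bound on its error. It contains the theorem of Ref.\,\cite{beat} as a case of zero error. Superscripts refer to the sections of the Supplemental Material, where the proofs are completed.

\paragraph{Setup.} Consider a continuous-time Markov chain on finitely many states, with parallel transitions and loops allowed. Some transitions are visible, together with their reverses. Each of them carries a nonzero charge $j\in\mathbb{Z}^K$ that changes sign under reversal, and the detector reports this charge and nothing else. The record is thus a word $w=(j_1,\ldots,j_n)$ in a finite alphabet $J=-J$, which we take to span $\mathbb{R}^K$. The current $c(w)$ is the sum of its letters.

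As in Ref.\,\cite{beat} we assume \emph{hidden irreducibility}: every state can be reached from every other through hidden transitions. The setting of that work is $K=1$ and $J=\{\pm1\}$, with one transition per letter.

Let $[U_j]_{x,y}$ be the total rate of the visible transitions $y\to x$ of charge $j$, and let the survival matrix $S$ be the rate matrix minus $\sum_jU_j$. By hidden irreducibility, all entries of $-S^{-1}$ are positive. Define
\begin{align}
M_j:=-U_jS^{-1}.
\end{align}
Its entry $(x,y)$ is the probability that, from $y$, the next signal is $j$ and leaves the system in $x$ \cite{learn,meer}. Row $x$ of $M_j$ is strictly positive if $x$ is the target of a transition of charge $j$, and zero otherwise.

From an initial distribution $q$, the word $w$ has probability $|M_wq|>0$, where $M_w:=M_{j_n}\cdots M_{j_1}$ and $|\cdot|$ sums the entries of a nonnegative vector. By the steady state we mean the stationary distribution just after a signal, $\pi=\sum_jM_j\pi$.

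\paragraph{Beats and their force.} A \emph{beat} is a rule that decides after each signal whether to tick, using the record so far and independent coin tosses. We require that it keeps ticking, with probability one, whatever the initial state and the positive values of the rates. This excludes rules that fake a large force by never stopping on backward runs. Let $\tau_n\geq n$ be the number of signals at the $n$-th tick, and $p_n(c)$ the distribution of the current at that moment. The beat of Ref.\,\cite{beat} is $\tau_n=n$.

Let $e^{g(\lambda)}$ be the Perron root of $M(\lambda):=\sum_je^{\lambda\cdot j}M_j$, and define the \emph{cumulant body}
\begin{align}
\B:=\{\lambda\in\mathbb{R}^K:\ g(\lambda)\leq0\}.
\end{align}
This set is compact and convex, and it does not depend on the clock. Indeed${}^1$, for any beat and any initial distribution, $\B$ is the set of $\lambda$ for which $\sum_cp_n(c)e^{\lambda\cdot c}$ stays bounded as $n\to\infty$. Equation (\ref{eq:FR}) makes this sum invariant under $\lambda\to-f-\lambda$. Therefore the relation can hold at all ticks, even up to a bounded error, only if
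\begin{align}
\B=-f-\B. \label{eq:sym}
\end{align}
In words, $\B$ must have a center of symmetry, and the center $-f/2$ fixes the force.

For one current, $\B$ is the segment with ends $0$ and $-a$, where $a$ is the effective affinity of Ref.\,\cite{raghu1} and vanishes at stall. A segment is always symmetric, so Eq.\,(\ref{eq:sym}) only says that $f=a$. We now show that there is no other obstruction.

\paragraph{Resets.} Blurred signals have memory, because no signal need reveal the state. The usual remedy is to split the chain at random regeneration times \cite{nummelin}, but this requires seeing the state. We obtain regeneration from the record alone, by discarding selected parts of it.

Read the record in blocks of $m$ signals, and let $q$ be the conditional distribution of the state at the start of a block. There exist${}^{2,3}$ an even $m$ and an $\varepsilon>0$ such that, for every $q$ that can arise from $\pi$,
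\begin{align}
\sum_{w}\theta(w|q)\,M_wq=\varepsilon\,\pi. \label{eq:reset}
\end{align}
Here $w$ runs over the words of length $m$, and the weights $\theta(w|q)\in[0,1/2]$ vanish unless $c(w)=0$.

Start from $q=\pi$. After reading a block $w$, declare a \emph{reset} with probability $\theta(w|q)$. In that case forget the block and set $q=\pi$; otherwise replace $q$ by $M_wq/|M_wq|$. The forgotten block carries no charge, so nothing is lost from the current. By Eq.\,(\ref{eq:reset}) and induction, $q$ is always the distribution of the state given what is remembered, and each block is a reset with conditional probability exactly $\varepsilon$.

Hence the charges accumulated between resets are independent, with a common law $\mu$. This law is positive on the whole lattice of sums of an even number of letters${}^4$. We choose units of charge in which that lattice is $\mathbb{Z}^K$, and write $\hat F(\lambda):=\sum_kF(k)e^{\lambda\cdot k}$. The function
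\begin{align}
D(\lambda):=1-\hat\mu(\lambda)
\end{align}
is finite in a neighborhood of $\B$, where it has the sign of $-g(\lambda)$ and vanishes exactly when $g$ does${}^4$.

\paragraph{Ticks and the fluctuation relation.} The current is now a random walk, but its steps need not obey Eq.\,(\ref{eq:FR}). To balance them, let $k$ be the charge accumulated since the last tick. At each reset, and once at the start, tick with probability $h(k)$. Rules of this type are standard in the Skorokhod embedding problem \cite{rost,lovasz}.

Let $\nu(k)$ be the probability that the tick occurs at $k$, and $u(k)$ the mean number of tosses that fail at $k$. Counting arrivals at $k$ gives
\begin{align}
u+\nu=\delta_0+\mu*u,\qquad h=\frac{\nu}{u+\nu}, \label{eq:balance}
\end{align}
where $*$ is convolution. Equivalently, $1-\hat\nu=D\hat u$.

For one current, oriented so that $a\geq0$, we prescribe
\begin{align}
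\nu(k)\propto s^{|k|}\min(1,e^{ak}),\qquad 0<s<1. \label{eq:nu}
\end{align}
Then $1-\hat\nu$ vanishes at $\lambda=0$ and $\lambda=-a$, like $D$. For $s$ close to $1$, the solution $u$ of Eq.\,(\ref{eq:balance}) is positive and $u/\nu$ is bounded${}^5$. Thus $h$ is a probability bounded away from zero, and the rule realizes $\nu$.

Finally we omit the toss at the start, so that ticks are distinct. This changes only the atom at $k=0$ and the normalization, so it preserves $\nu(k)=e^{ak}\nu(-k)$. Increments between ticks are independent, and convolution preserves this symmetry too. We have reached the central result. \emph{Every current with $K=1$ has a beat such that, starting from the steady state,}
\begin{align}
\frac{p_n(c)}{p_n(-c)}=e^{ac} \label{eq:main}
\end{align}
\emph{for all $n\geq1$ and all $c$ in the lattice.} Both probabilities are positive, and the number of signals between ticks has exponential tails${}^4$.

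\paragraph{Several currents.} Let $K\geq2$, let the mean current be nonzero, and suppose that Eq.\,(\ref{eq:sym}) holds. Define the mirror image of a function by $\bar F(k):=e^{f\cdot k}F(-k)$, so that Eq.\,(\ref{eq:FR}) reads $\bar p=p$. We now let the rule determine its own target, by asking that
\begin{align}
\nu(k)=\gamma_0\min\{u(k),\bar u(k)\} \label{eq:metro}
\end{align}
for a small constant $\gamma_0>0$. Such a $\nu$ equals its mirror image, and a rule satisfying Eq.\,(\ref{eq:metro}) exists by a fixed-point argument. The danger is that it may never tick. The symmetry of $\B$ removes this danger, because it forces $\bar u/u$ to be bounded above and below${}^6$. We conclude as before. \emph{Currents with nonzero mean obey Eq.\,(\ref{eq:FR}) from the steady state, at all ticks of some beat, if and only if their cumulant body is centrally symmetric.}

Both alternatives occur. There are pairs of currents with no beat at all, and pairs that have one although the relation fails both at clock time and at a fixed number of signals${}^7$.

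\paragraph{A beat without calibration.} The coins above depend on the rates. Some dependence of this kind is needed: no rate-independent beat with each $\tau_n$ bounded is exact for all currents${}^8$. It can be avoided if a small error is accepted.

Take $J=\{\pm1\}$, with any number of transitions per letter, and tick whenever the current has moved by $\pm L$ since the last tick. The extent to which a signal fails to erase the past is measured by
\begin{align}
\Delta:=\max\log\frac{[M_j]_{x,y}[M_j]_{x',y'}}{[M_j]_{x,y'}[M_j]_{x',y}},\quad \rho:=\tanh\frac{\Delta}{4}<1. \label{eq:Delta}
\end{align}
The maximum is over $j$, the nonzero rows $x,x'$ of $M_j$, and all $y,y'$.

Let $\pi_\pm$ be the distribution of the state after a long run of ticks of sign $\pm$, and $p_\pm$ the probability that such a run continues for one more tick. Starting from $q^*\propto p_-\pi_++p_+\pi_-$, we find${}^9$ for all $n$ and all attainable $c$
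\begin{align}
\left|\log\frac{p_n(c)}{p_n(-c)}-f_Lc\right|\leq2(n-1)\,\Delta\,\rho^{L-1}, \label{eq:counter}
\end{align}
where $f_L:=L^{-1}\log(p_+/p_-)$. Other initial distributions add a term bounded uniformly in $n$ and $c$. Away from stall,
\begin{align}
L(f_L-a)=O\big(\Delta\rho^{L-1}e^{-|a|L}\big)\quad\text{as }L\to\infty. \label{eq:fL}
\end{align}
For a single edge each $M_j$ has one nonzero row, so $\Delta=0$, and the case $L=1$ is the theorem of Ref.\,\cite{beat}. In general, a step $L$ that grows only logarithmically with $n$ keeps the error below any given tolerance.

\paragraph{Discussion and conclusions.} Two ingredients were combined in the single-edge relation: each signal renews the process, and a walk with unit steps has only one ratio of probabilities to balance. Both can be lost for a general current, and we have shown that a clock can restore both. What no clock can change is the cumulant body. In particular, the distribution of the steps in Eq.\,(\ref{eq:nu}) is our choice, but the force in Eq.\,(\ref{eq:main}) is not.

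The closest precedent for an exact statement is the random time that makes the entropy production of a diffusion Gaussian \cite{pigolotti}. That clock reads the state of the system and relies on continuous paths. For jump processes, Ref.\,\cite{raghu1} shows that the probability of exiting an interval backwards decays at the exponential rate $a$. For unit charges, Eq.\,(\ref{eq:counter}) sharpens this to a relation for the whole distribution after $n$ exits, with an exponentially small error.

The exact clock has limitations. Calibrating it requires a model that reproduces the statistics of the record, our constants $m$ and $\varepsilon$ are far from economical, and for $K\geq2$ the construction is not explicit. To infer $a$ from data one should use the counter, bearing in mind that backward ticks become rare as $L$ grows. We have not settled existence for several currents with zero mean, nor for networks without hidden irreducibility.

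\widetext
\begin{center}
\textbf{\large Supplemental Material: Beat of a blurred current}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\sml{The cumulant body does not depend on the clock}

Let $p_{\min}>0$ be the smallest column sum of the matrices $M_j$. Each row of $M(\lambda)$ is either zero or strictly positive. By the Perron--Frobenius theorem, $g$ is analytic and there is a positive vector $\phi$, continuous in $\lambda$, with $\phi^\top M(\lambda)=e^{g}\phi^\top$. As a scaled cumulant generating function, $g$ is convex with $g(0)=0$. Also $g(\lambda)\geq\log p_{\min}+\max_j\lambda\cdot j$, so $\B$ is compact.

If the mean current $\nabla g(0)$ is nonzero, then $g<0$ in the nonempty interior of $\B$ and $g=0$ on its boundary $\partial\B$. If $K=1$ and the mean is zero, then $\B=\{0\}$, because $g$ cannot vanish on an interval.

With $U(\lambda):=\sum_je^{\lambda\cdot j}U_j$, the eigenvalue equation reads
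\begin{align}
\phi^\top\big[S+e^{-g}U(\lambda)\big]=0. \label{eq:harm}
\end{align}
Hence $\phi^\top[S+U(\lambda)]=(1-e^{-g})\phi^\top U(\lambda)$. Multiplying by the right Perron vector of the tilted rate matrix $S+U(\lambda)$ shows that its leading eigenvalue has the sign of $g$. For $K=1$ this identifies $a$ with the effective affinity of Ref.\,\cite{raghu1}.

Now perform a Doob transform. Multiply the rate of each transition $y\to x$ by $\phi(x)/\phi(y)$, and also by $e^{\lambda\cdot j-g}$ if it is visible with charge $j$. The new rates are positive, and by Eq.\,(\ref{eq:harm}) the exit rates are unchanged. Thus $[M_j]_{x,y}$ is multiplied by $e^{\lambda\cdot j-g}\phi(x)/\phi(y)$. A beat ticks almost surely under both sets of rates. Summing over records stopped at the $n$-th tick, we get for any initial state $y$
\begin{align}
\big\langle e^{\lambda\cdot c}\big\rangle_y=\phi(y)\left\langle\frac{e^{g\tau_n}}{\phi(x_{\tau_n})}\right\rangle^{\rm new}_y ,
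\end{align}
where $x_{\tau_n}$ is the state at that tick. Let $\kappa:=\max\phi/\min\phi$. Since $\tau_n\geq n$, the right-hand side is at most $\kappa$ if $g\leq0$, and at least $e^{gn}/\kappa$ if $g>0$. This is the characterization of $\B$ used in the main text.

\sml{Loss of memory}

For nonnegative vectors with the same support, Hilbert's projective distance is $d(v,v'):=\log\max_{x,x'}(v_xv'_{x'}/v_{x'}v'_x)$, with $x,x'$ in the support. The entries of two probability vectors at distance $d$ agree within a factor $e^{d}$. We use Birkhoff's theorem \cite{birkhoff}: a matrix that maps all nonzero nonnegative vectors into a set of diameter at most $\Delta$ contracts $d$ by the factor $\tanh(\Delta/4)$. Its use for hidden Markov chains is standard \cite{atar}.

Define $\Delta$ and $\rho$ by Eq.\,(\ref{eq:Delta}), for any alphabet. The image of each $M_j$ has diameter at most $\Delta$. Therefore, for any word $v$ of length $n\geq1$ and any distributions $q,q'$,
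\begin{align}
d(M_vq,M_vq')\leq\Delta\rho^{n-1}, \label{eq:forget}
\end{align}
with the convention $\rho^0=1$.

\sml{Construction of the resets}

Let $V$ be the linear span of the vectors $M_w\pi$, over all words $w$. It contains $\pi$ and is invariant under each $M_j$. We prove Eq.\,(\ref{eq:reset}) for all probability vectors $q\in V$, which covers every $q$ met by the rule.

Because $M_w\pi=\sum_jM_wM_j\pi$, the span of the $M_w\pi$ with $w$ of a given length grows with that length. Fix a length $m_2\geq1$ at which it equals $V$. Below, $z$ runs over words of length $m_2$, and $v$ over words of a length $m_1$ still to be chosen. Let $-v$ be the word $v$ with all signs flipped. We put weight only on the words
\begin{align}
w=(-v,-z,v,z),
\end{align}
which have zero charge and even length $m=2(m_1+m_2)$. Define
\begin{align}
N_{v,z}:=|M_vM_{-z}M_{-v}q|,\qquad q_{v,z}:=\frac{M_vM_{-z}M_{-v}q}{N_{v,z}},\qquad Y_z:=M_z\sum_v|M_v\pi|\,q_{v,z}\in V.
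\end{align}
By Eq.\,(\ref{eq:forget}), $|M_v\pi|\,q_{v,z}$ agrees entry by entry with $M_v\pi$ within a factor $\exp(\Delta\rho^{m_1-1})$. Since $\sum_vM_v\pi=\pi$, it follows that $Y_z\to M_z\pi$ as $m_1\to\infty$, uniformly in $q$.

The limiting vectors span $V$ and add up to $\pi$. So the linear map $Y:\beta\mapsto\sum_z\beta_zY_z$ converges to a map onto $V$ that sends $\mathbf{1}=(1,\ldots,1)$ to $\pi$. Let $R$ be a right inverse of the limit. For large $m_1$, the vector $\beta:=\mathbf{1}+R(YR)^{-1}(\pi-Y\mathbf{1})$ is well defined, solves $Y\beta=\pi$, and tends to $\mathbf{1}$. Fix $m_1$ so large that all $\beta_z\in[0,2]$ for all $q$, and set
\begin{align}
\varepsilon:=\tfrac14\,p_{\min}^{2m_1+m_2},\qquad\theta(w|q):=\frac{\varepsilon\,\beta_z\,|M_v\pi|}{N_{v,z}}.
\end{align}
As $N_{v,z}\geq p_{\min}^{2m_1+m_2}$, we have $0\leq\theta\leq1/2$. Finally, $\sum_w\theta(w|q)M_wq=\varepsilon\sum_z\beta_zY_z=\varepsilon\pi$.

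\sml{The walk between resets}

Any sum of an even number of letters is the charge of a whole number of blocks, since we can pad it with pairs $(j,-j)$. Every word has positive probability and $\theta\leq1/2$. Hence $\mu$ is positive on the whole lattice.

Consider the event that the first $n$ blocks contain no reset. Let $e_n$ and $y_n$ be the expectations of $e^{\lambda\cdot c}$ and $e^{\lambda\cdot c}\phi(x)$ after these blocks, restricted to this event. Reset blocks are neutral, so Eq.\,(\ref{eq:reset}) gives
\begin{align}
\hat\mu(\lambda)=\varepsilon\sum_{n\geq0}e_n,\qquad y_{n+1}=e^{mg}y_n-\varepsilon\,(\phi\cdot\pi)\,e_n,\qquad y_0=\phi\cdot\pi.
\end{align}
Using $e_n\geq y_n/\max\phi$ we get $y_{n+1}\leq(e^{mg}-\varepsilon\,\phi\cdot\pi/\max\phi)\,y_n$. The bracket is smaller than $1$ on an open set containing $\B$. There $\sum_ny_n$ and $\sum_ne_n$ converge, and summing the recursion yields
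\begin{align}
D(\lambda)=\big(1-e^{mg(\lambda)}\big)\,\frac{\sum_ny_n}{\phi\cdot\pi}. \label{eq:D}
\end{align}
This is the sign property stated in the main text. It has three consequences.

(i) $D$ is holomorphic for $\mathrm{Re}\,\lambda$ in a neighborhood of $\B$, and $2\pi$-periodic in each component of $\mathrm{Im}\,\lambda$. For $\mathrm{Re}\,\lambda\in\B$ we have $|\hat\mu(\lambda)|\leq\hat\mu(\mathrm{Re}\,\lambda)\leq1$. As $\mu$ is positive everywhere, the only zeros of $D$ in this region are, up to periods, the real points of $\partial\B$.

(ii) If the mean current is nonzero, the convex function $\hat\mu$ is smaller than $1$ inside $\B$ and equal to $1$ on $\partial\B$. Hence $\nabla D\neq0$ on $\partial\B$. Inside $\B$, the Green function $G:=\sum_{n\geq0}\mu^{*n}$ has transform $1/D$, so $0<G(k)<\infty$.

(iii) If $K=1$ and the mean is zero, then $D\leq0$ near $\lambda=0$ and $D''(0)=-\sum_kk^2\mu(k)<0$. The zero is then exactly double.

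Lastly, any rule with $\inf_kh(k)>0$ is a beat. By Eq.\,(\ref{eq:reset}), in each block some word has $\theta(w|q)\geq\varepsilon$. Keep the rule fixed and let the true rates be any positive numbers. That word still has a probability bounded below, whatever the state. So each block ends in a tick with conditional probability bounded below, and the waiting times have exponential tails.

\sml{Balancing one current}

Write $x=e^\lambda$ and $b=e^{-a}\leq1$, and regard transforms as functions of $x$. By (i)--(iii),
\begin{align}
\hat Q(x):=\frac{(1-x)(1-b/x)}{D(x)}
\end{align}
is holomorphic near the closed annulus $b\leq|x|\leq1$, and $\hat Q(1),\hat Q(b)>0$. Its Laurent coefficients therefore satisfy
\begin{align}
\sum_l|Q(l)|\max(1,b^l)\,s_0^{-|l|}<\infty\quad\text{for some }s_0<1. \label{eq:Qdecay}
\end{align}

Let $\Gamma_s(k):=s^{|k|}\min(1,b^{-k})$. Summing geometric series, the normalized law in Eq.\,(\ref{eq:nu}) is $\nu=(1-s)(1-sb)\Gamma_s/(1-s^2b)$, and
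\begin{align}
\hat\Gamma_s=\frac{1-s^2b}{(1-sx)(1-sb/x)},\qquad 1-\hat\nu=\frac{s\,(1-x)(1-b/x)}{(1-sx)(1-sb/x)}.
\end{align}
Thus $1-\hat\nu=D\hat u$ is solved by the summable sequence $u=s\,Q*\Gamma_s/(1-s^2b)$. In other words,
\begin{align}
\frac{u(k)}{\nu(k)}=\frac{s\,W_s(k)}{(1-s)(1-sb)},\qquad W_s(k):=\sum_lQ(l)\,\frac{\Gamma_s(k-l)}{\Gamma_s(k)}.
\end{align}
We have $\Gamma_1(k-l)/\Gamma_1(k)\leq\max(1,b^l)$ and $\big|s^{|k-l|-|k|}-1\big|\leq s^{-|l|}-1$. By Eq.\,(\ref{eq:Qdecay}), $W_1$ is bounded and $W_s\to W_1$ uniformly in $k$ as $s\to1$.

It remains to bound $W_1$ from below. If $a=0$, it is the constant $\hat Q(1)>0$. If $a>0$, then $\hat Q\hat\Gamma_1=(1-b)/D$ for $b<|x|<1$, so $W_1=(1-b)G/\Gamma_1$ is positive at every $k$. By dominated convergence its limits at $k\to+\infty$ and $k\to-\infty$ are $\hat Q(1)$ and $\hat Q(b)$, which are positive too. Hence, for $s$ close to $1$, the ratio $u/\nu$ lies between two positive constants, and $h:=\nu/(u+\nu)$ satisfies $0<\inf h$ and $h<1$.

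To see that this $h$ realizes $\nu$, rewrite Eq.\,(\ref{eq:balance}) as $u=(1-h)(\delta_0+\mu*u)$. The right-hand side is a contraction on summable sequences, so the summable solution is unique. The true mean number of failed tosses is such a solution, and therefore equals $u$. The law at the tick is then $h\,(\delta_0+\mu*u)=\nu$. Omitting the initial toss replaces it by $[\nu-h(0)\delta_0]/[1-h(0)]$.

\sml{Balancing several currents}

Assume Eq.\,(\ref{eq:sym}) and a nonzero mean. Following Ney and Spitzer \cite{ney}, we use the support function $H(l):=\max_{\lambda\in\B}\lambda\cdot l$. The symbol $C$ denotes positive constants, independent of $k$ and $l$, which may change from line to line.

\emph{Existence of the rule.} Parametrize $h=\gamma/(1+\gamma)$ with $\gamma(k)\in[0,\gamma_0]$, so that $\nu=\gamma u$. Then $u(k)$ is a sum over the paths of the walk from $0$ to $k$, each weighted by its probability and by a factor $1/(1+\gamma)$ for every visit. Hence $0<u\leq G$. By dominated convergence, each $u(k)$ is continuous in $\gamma$ for the product topology. The map
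\begin{align}
\gamma\mapsto\gamma_0\min(1,\bar u/u)
\end{align}
is therefore a continuous map of the cube $[0,\gamma_0]^{\mathbb{Z}^K}$ into itself. Any continuous self-map of a nonempty compact convex set in a Hausdorff locally convex space has a fixed point \cite{tychonoff}. At a fixed point Eq.\,(\ref{eq:metro}) holds, and $\bar\nu=\nu$. We must show that $\inf\gamma>0$ when $\gamma_0$ is small.

\emph{A convolution identity.} Put $\tilde D(\lambda):=D(-f-\lambda)$. For $\mathrm{Re}\,\lambda$ inside $\B$, the transforms of $u$ and $\nu$ converge and $D\hat u=1-\hat\nu$. The interior of $\B$ is symmetric and $\bar\nu=\nu$, so also $\tilde D\hat{\bar u}=1-\hat\nu$ there. Consequently
\begin{align}
\bar u=T*u,\qquad\hat T:=D/\tilde D. \label{eq:T}
\end{align}

For $\mathrm{Re}\,\lambda\in\B$, both $D$ and $\tilde D$ vanish only at the real points of $\partial\B$, up to periods, and they do so with nonzero gradient. Near such a point, choose real-analytic coordinates whose first member is $\tilde D$, and extend them holomorphically. The function $D$ vanishes at the real points where that coordinate is zero. By the identity theorem it vanishes at the complex ones too, so it is divisible by $\tilde D$.

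Thus $\hat T$ is holomorphic near every point with $\mathrm{Re}\,\lambda\in\B$. By compactness and periodicity, it is holomorphic and bounded for $\mathrm{Re}\,\lambda$ within some distance $2\eta>0$ of $\B$. Cauchy's estimates give
\begin{align}
|T(l)|\leq C\,e^{-H(l)-2\eta|l|}, \label{eq:Tdecay}
\end{align}
where $|l|$ is the Euclidean norm. Note that $\eta$ does not depend on $\gamma_0$.

\emph{Comparison of $u$ at two points.} Iterating $u\geq\mu*u/(1+\gamma_0)$ gives, for all $n$,
\begin{align}
u(k)\geq(1+\gamma_0)^{-n}\,\mu^{*n}(l)\,u(k-l). \label{eq:iter}
\end{align}
For $l\neq0$, pick $\lambda\in\partial\B$ with $\lambda\cdot l=H(l)$. Then $\mu_\lambda(k):=\mu(k)e^{\lambda\cdot k}$ is a probability law. Its mean $\nabla\hat\mu(\lambda)$ is an outward normal to $\B$ at $\lambda$, hence a positive multiple of $l$. Uniformly on the compact set $\partial\B$, the norm of this mean is bounded above and below, and the variance is bounded. Likewise, the probabilities of the zero step and of the unit steps are bounded below.

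By Chebyshev's inequality, after $\lfloor|l|/|\nabla\hat\mu(\lambda)|\rfloor$ steps the tilted walk is within $C|l|^{1/2}$ of $l$ with probability at least $1/2$. From there it can reach $l$ in a fixed number, at most $C|l|^{1/2}$, of unit or zero steps. So for some $n\leq C|l|$,
\begin{align}
\mu^{*n}(l)=e^{-H(l)}\mu_\lambda^{*n}(l)\geq\tfrac12\,e^{-H(l)-C|l|^{1/2}}.
\end{align}
These constants do not depend on $\gamma_0$. For $\gamma_0$ small enough, Eq.\,(\ref{eq:iter}) therefore yields
\begin{align}
u(k-l)\leq C\,e^{H(l)+\eta|l|}\,u(k). \label{eq:harnack}
\end{align}

\emph{Conclusion.} Equations (\ref{eq:T}), (\ref{eq:Tdecay}) and (\ref{eq:harnack}) give $\bar u(k)\leq Cu(k)\sum_le^{-\eta|l|}$, that is, $\bar u\leq Cu$. The mirror operation is an order-preserving involution, so also $u\leq C\bar u$. Hence $\inf\gamma>0$. By Section 4 the rule is a beat, and $\nu$ is a probability law with $\bar\nu=\nu$.

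\sml{Two pairs of currents}

Take a network with one state, $K=2$, and loops of rates $r_j$. Its scaled cumulant generating function at clock time is $\psi(\lambda)=\sum_jr_j(e^{\lambda\cdot j}-1)$, and $\B=\{\psi\leq0\}$.

First let $r_{(1,0)}=r_{(0,1)}=1$ and $r_{(-1,-1)}=e^{-A}$, and give the three reverse loops the rate $e^{-2A}$. As $A\to\infty$, the set $\B/A$ converges to the triangle $\lambda_1\leq0$, $\lambda_2\leq0$, $\lambda_1+\lambda_2\geq-1$. A triangle has no center of symmetry, so for large $A$ no beat gives Eq.\,(\ref{eq:FR}).

Next define the rates by expanding
\begin{align}
\psi(\lambda)=\big(1+\alpha e^{\lambda_1}+\alpha'e^{-\lambda_1}\big)\sum_{i=1,2}\big[r_i^+(e^{\lambda_i}-1)+r_i^-(e^{-\lambda_i}-1)\big],
\end{align}
with $r_i^+>r_i^->0$. The resulting rates are positive for small $\alpha,\alpha'>0$. The first factor does not affect $\B$, which is therefore symmetric with $f_i=\log(r_i^+/r_i^-)$. Hence Eq.\,(\ref{eq:FR}) holds at some beat. At clock time, or at a fixed number of signals, it would require $r_j/r_{-j}=e^{f\cdot j}$ for all $j$. This fails for $j=(2,0)$ whenever $\alpha/\alpha'\neq e^{f_1}$.

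\sml{No bounded rate-independent beat is always exact}

Take one state with loops of charges $\pm1,\pm2$. Suppose that a rate-independent beat, with each $\tau_n$ bounded, gives Eq.\,(\ref{eq:FR}) at all ticks and for all rates. By Section 1 the force is $a$. Each $p_1(c)$ is a rational function of the rates, and the record $(2,2,\ldots)$ shows that $p_1(c)>0$ for some $c>0$. So $x=e^{-a}$ satisfies $x^c=p_1(-c)/p_1(c)=:\mathcal{R}$, with $\mathcal{R}$ rational in the rates.

Dividing $\sum_jr_j(x^j-1)=0$ by $x-1$, we see that $x$ is also a root of
\begin{align}
r_2x^3+(r_2+r_1)x^2-(r_{-1}+r_{-2})x-r_{-2}.
\end{align}
The four coefficients are independent variables, so this cubic is irreducible over the rational functions of the rates. Its resultant with $x^c-\mathcal{R}$ vanishes for all positive rates, hence identically. The cubic therefore divides $x^c-\mathcal{R}$. The three roots of a generic cubic would then have equal moduli, which is false.

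\sml{The counter with step $L$}

Let $E_\pm$ be the sum of $M_w$ over the words whose charge leaves $(-L,L)$ for the first time at their last letter, and does so at $\pm L$. Cutting each word at its first visits to $1,2,\ldots,L$ gives
\begin{align}
E_+=(M_{+1}N_{L-1})\cdots(M_{+1}N_0).
\end{align}
Here $N_i$ sums $M_w$ over the words, including the empty one, that lead from level $i$ back to $i$ within $(-L,i]$. Each factor maps into the image of $M_{+1}$, and so contracts $d$ by $\rho$. Thus the image of $E_+$ has diameter at most $\Delta_L:=\Delta\rho^{L-1}$, and the same holds for $E_-$.

The quantities in the main text are the Perron pairs $E_\pm\pi_\pm=p_\pm\pi_\pm$, with $|\pi_\pm|=1$. For signs $\sigma,\sigma'$ define $p(\sigma'|\sigma):=|E_{\sigma'}\pi_\sigma|$, so that $p(\pm|\pm)=p_\pm$ and $p(\mp|\pm)=1-p_\pm$. Given any sequence of tick signs ending in $\sigma$, the distribution of the state agrees with $\pi_\sigma$ within a factor $e^{\Delta_L}$. Therefore
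\begin{align}
P(\sigma_1,\ldots,\sigma_n)=e^{\xi}\,P(\sigma_1)\prod_{i=1}^{n-1}p(\sigma_{i+1}|\sigma_i),\qquad|\xi|\leq(n-1)\Delta_L.
\end{align}

We now use the time reversal of Ref.\,\cite{beat}, which inverts the order and flips the signs. The factors with $\sigma_{i+1}\neq\sigma_i$ cancel in the ratio. With $c=L\sum_i\sigma_i$ we obtain
\begin{align}
\log\frac{P(\sigma_1,\ldots,\sigma_n)}{P(-\sigma_n,\ldots,-\sigma_1)}=f_Lc+\left[\log\frac{P(\sigma_1)}{P(-\sigma_n)}-Lf_L\frac{\sigma_1+\sigma_n}{2}\right]+\xi',\qquad|\xi'|\leq2(n-1)\Delta_L.
\end{align}
The bracket is bounded uniformly in $n$. From $q^*$, the first tick has probability $P(\pm)=p_\pm/(p_++p_-)\propto e^{\pm Lf_L/2}$, and the bracket vanishes. Summing over the sequences with a given $c$ proves Eq.\,(\ref{eq:counter}).

For Eq.\,(\ref{eq:fL}), take $a>0$ and $\lambda=-a$, and put $y:=e^{aL}$. Optional stopping of the martingale $\phi(x)e^{-ac}$ \cite{raghu1}, which is bounded up to the first tick, gives $\phi^\top(y^{-1}E_++yE_-)=\phi^\top$. Applying this to $\pi_+$ and to $\pi_-$ we find
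\begin{align}
(1-p_+/y)\,\phi\cdot\pi_+=y\,(1-p_+)\,e^{\xi_1}\,\phi\cdot\pi_-,\qquad(1-p_-y)\,\phi\cdot\pi_-=y^{-1}(1-p_-)\,e^{\xi_2}\,\phi\cdot\pi_+,
\end{align}
with $|\xi_1|,|\xi_2|\leq\Delta_L$. The first equation shows that $1-p_+=O(1/y)$. Multiplying the two equations and subtracting $(1-p_+)(1-p_-)$ from both sides gives
\begin{align}
(1-1/y)(p_+-p_-y)=(1-p_+)(1-p_-)\big(e^{\xi_1+\xi_2}-1\big).
\end{align}
Hence $p_-y/p_+=1+O(\Delta_L/y)$, and taking logarithms gives Eq.\,(\ref{eq:fL}).

\end{document}
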